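# Minimal Deligne–Lusztig varieties of modular representations

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Every simple module $M$ of a finite reductive group, in non-defining characteristic $\ell$, is detected by the cohomology complex of some Deligne–Lusztig variety $\mathbf Y(w)$. Bonnafé and Rouquier [BR] showed that, when $w$ has minimal length with this property, $M$ is detected in the middle degree only. Their generation theorem, and through it their Jordan decomposition of blocks, rest on this fact. It has since become a basic tool for computing decomposition numbers (see [Du]).

In characteristic zero, the minimal elements $w$ attached to a unipotent representation lie in a single $F$-conjugacy class of the Weyl group (Lusztig [Lu], see also [DMR]). The proof uses Frobenius eigenvalues and the classification of characters. Bonnafé and Rouquier expected the class to be unique in characteristic $\ell$ as well, and observed that the argument does not seem to extend [BR, Remark 8.13].

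We show that **this uniqueness holds for unipotent modules as soon as $\ell$ exceeds the Coxeter number** (Theorem A), and that **it is false in general** (Theorem C). The counterexample is the 2-modular Steinberg module of $\mathrm{GU}_9(3)$.

The positive result comes with a highest weight theory (Theorem B). The simple unipotent modules are parametrised by pairs consisting of an $F$-class, with a representative $w$ of minimal length, and a simple module for an algebra $\mathcal H_w$ of dimension at most $|C_W(wF)|$. The highest weight space of $M$ is $\operatorname{Hom}(M,H_c^{l(w)}(\mathbf X(w),k))$. Unlike Harish-Chandra theory, this parametrisation also applies non-trivially to cuspidal modules. The proofs involve no case analysis, and they give the characteristic zero theorem again.

The difficulty is that weights cannot be read off Frobenius eigenvalues modulo $\ell$. We deal with it in two steps.

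First, we use the description of the unipotent blocks as a trace of the category of Soergel bimodules. The Frobenius endomorphism does not respect the grading of that category. We show that, for $\ell$ greater than the Coxeter number, it does so modulo the invariants of the Weyl group (§4.1). This is enough to grade the multiplicity spaces of simple modules.

Next, we show that the morphisms relating two non-conjugate minimal elements are generated in strictly negative degrees (§4.2). Two non-zero finite-dimensional graded spaces cannot generate each other in this way.

For small $\ell$ the Frobenius endomorphism is no longer linear. In §6 we measure the effect on the modular Steinberg module of unitary groups, for every $\ell$, and deduce the counterexample.

Our results have limits. The Jordan decomposition extends Theorem A to the series whose semisimple element has a Levi subgroup as centraliser (§5.3), but we do not treat the other series, nor the Suzuki and Ree groups. We bound the algebras $\mathcal H_w$ but do not give presentations for them.

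We depend on the work of Bezrukavnikov–Riche [BeRi], Eteve [E1, E2, E3] and Zhu [Zh], recalled in §3.1, and on Libedinsky's light leaves [Li]. Reduction modulo invariants is used in [E3] to study the dependence on $q$. The passage from a graded algebra to $\mathcal H_w$ is the usual Cartan subquotient construction of highest weight theory.

## 2. General notation

### 2.1. Groups

Let $p\ne\ell$ be primes and $k=\overline{\mathbf F}_\ell$. Let $\mathbf G$ be a connected reductive group over $\overline{\mathbf F}_p$ with connected centre, and $F$ the Frobenius endomorphism of an $\mathbf F_q$-structure. Fix an $F$-stable maximal torus $\mathbf T$ in an $F$-stable Borel subgroup. Let $Y$ be its cocharacter lattice.

Let $(W,S)$ be the Weyl group, with length $l$ and Bruhat order $\le$. Let $h$ be the largest Coxeter number of a component of $W$. The *$F$-class* of $w$ is the set of the $x^{-1}wF(x)$, $x\in W$, and $C_W(wF)$ is the corresponding stabiliser. We fix a reduced word $\underline w$ for each $w\in W$.

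### 2.2. Deligne–Lusztig complexes

Let $\mathbf Y(w)\to\mathbf X(w)$ be the Deligne–Lusztig covering with group $\mathbf T^{wF}$, and $e$ the principal block idempotent of $k\mathbf T^{wF}$. Put
$$\mathcal R_w=\mathrm R\Gamma_c(\mathbf Y(w),k)e\,[l(w)].$$
This is a perfect complex over the sum $k\mathbf G^Fe_1$ of the unipotent blocks. Modules over this algebra are called *unipotent*. For $M$ simple and unipotent, put
$$m_M(w)=\sum_i(-1)^i\dim\operatorname{Hom}(M,\mathcal R_w[i]).$$
This is the coefficient of the projective cover of $M$ in the class of $\mathcal R_w$. The function $m_M$ is constant on $F$-classes [DL], and is not zero [BR, §8.2].

We say that $w$ is *minimal for $M$* if it is minimal for the Bruhat order among the elements such that $\mathrm{RHom}(M,\mathcal R_w)\ne0$. The elements of minimal length considered in [BR] have this property.

### 2.3. Soergel bimodules

Let $R$ be the completion of the group algebra $k[Y]$ at its augmentation ideal, and $\mathfrak m$ its maximal ideal. Let $J$ be the maximal ideal of $R^W$. The action of $F$ on $Y$ induces an automorphism $\varphi$ of $R$.

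We write tensor products over $R$ by juxtaposition. Put $B_s=R\otimes_{R^s}R$ for $s\in S$. A word $\mathbf u=(s_1,\dots,s_n)$ defines the *Bott–Samelson bimodule* $B_{\mathbf u}=B_{s_1}\cdots B_{s_n}$. Let $\mathcal S$ be the category of direct summands of sums of such bimodules. It is rigid, and $B_s$ is self-dual. The left and right actions of $R^W$ on its objects agree. Transport of structure by $\varphi$ gives a monoidal self-equivalence $F$ of $\mathcal S$, with $F(B_s)=B_{F(s)}$.

A *dot* is the multiplication $B_s\to R$ or its dual $R\to B_s$. Let $\Delta_s$ be the complex $B_s\to R$ in degrees $0$ and $1$, and $\Delta_w$ the product of the $\Delta_s$ along $\underline w$.

The map $w\mapsto[\Delta_w]$ is a ring isomorphism $\mathbf ZW\to K_0(\mathcal S)$. Its inverse counts the generic multiplicities of a bimodule along the graphs of the elements of $W$. Moreover, $R\otimes_{R^W}R$ belongs to $\mathcal S$. For these facts see [BeRi].

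## 3. Preliminaries on traces

### 3.1. The trace functor

We shall use the following known result.

**Theorem 3.1.** *There are a $k$-linear functor $\operatorname{tr}:\mathcal S\to k\mathbf G^Fe_1\text{-proj}$ and natural isomorphisms $\rho_{X,B}:\operatorname{tr}(XB)\to\operatorname{tr}(B\,F(X))$, multiplicative in $X$, with the following properties.*

1. *We have $\operatorname{tr}(\Delta_w)\simeq\mathcal R_w$. Left multiplication by $R$ on $\Delta_w$ corresponds to the action of $k\mathbf T^{wF}e$, through a surjection $R\to k\mathbf T^{wF}e$.*

2. *For $f:B\,F(X)\to XB'$, let $[f]$ be the composite*
$$\operatorname{tr}B\to\operatorname{tr}(B\,F(X)F(X^\vee))\xrightarrow{f}\operatorname{tr}(XB'F(X^\vee))\xrightarrow{\rho^{-1}}\operatorname{tr}(X^\vee XB')\to\operatorname{tr}B'.$$
*Then $f\mapsto[f]$ identifies $\operatorname{Hom}(\operatorname{tr}B,\operatorname{tr}B')$ with the quotient of $\bigoplus_X\operatorname{Hom}(B\,F(X),XB')$ by the relations*
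$$[f\circ(1\otimes F(a))]=[(a\otimes1)\circ f]\qquad(a:X\to X',\ f:B\,F(X')\to XB').\tag{1}$$
*Here $X$ and $X'$ run over the Bott–Samelson bimodules. Composition is given by $[g]\circ[f]=[(1\otimes g)\circ(f\otimes1)]$.*

Indeed, the derived category of unipotent modules is the categorical trace of Frobenius on the free-monodromic Hecke category [E1, Zh]. The latter is equivalent, compatibly with Frobenius, to the category of complexes over $\mathcal S$ [BeRi]. Both statements are recalled in our setting in [E3, §1.1]. For the projectivity of $\operatorname{tr}B$ and assertion 1, see [E2, §1.2 and §2.2]. Assertion 2 is the degree zero part of the usual bar complex computing morphisms in a trace (cf. [GHW]), since morphisms between objects of $\mathcal S$ are concentrated in degree zero.

### 3.2. Simple modules

For $M$ simple and unipotent, put $N_M(B)=\operatorname{Hom}_{k\mathbf G^F}(M,\operatorname{tr}B)$.

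**Lemma 3.2.** *Every linear map $N_M(B)\to N_M(B')$ is induced by a morphism $\operatorname{tr}B\to\operatorname{tr}B'$. The ideal $J$ acts by zero on $N_M(B)$.*

*Proof.* The module $\operatorname{tr}B'$ is injective, so every morphism between the socles extends. This gives the first assertion.

Multiplication by an element of $R^W$ commutes with all the $[f]$. By the first assertion, it acts on $N_M(B)$ by a scalar. If $N_M(B)\neq0$, we obtain a morphism of $k$-algebras $R^W\to k$, whose kernel is necessarily $J$. ∎

Since $[B_s]=1+[\Delta_s]$, we have
$$\dim N_M(B_{(s_1,\dots,s_n)})=\sum_{\varepsilon\in\{0,1\}^n}m_M(s_1^{\varepsilon_1}\cdots s_n^{\varepsilon_n}).\tag{2}$$

The next lemma is a form of [BR, Propositions 8.10 and 8.12].

**Lemma 3.3.** *The following conditions are equivalent:*

- (a) *$w$ is minimal for $M$;*
- (b) *$m_M(w)\ne0$, and $m_M(y)=0$ for all $y<w$;*
- (c) *$N_M(B_{\underline w})\ne0$, and $N_M(B_{\mathbf u})=0$ for every proper subword $\mathbf u$ of $\underline w$.*

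*When they hold, the subspace of $N_M(B_{\underline w})$ killed by the left action of $\mathfrak m$ is $\operatorname{Hom}_{k\mathbf G^F}(M,H_c^{l(w)}(\mathbf X(w),k))$.*

*Proof.* Formula (2) and induction on the length give the equivalence of (b) and (c).

The complex $\mathrm{RHom}(M,\mathcal R_w)$ is $N_M(\Delta_w)$. Its term of degree $0$ is $N_M(B_{\underline w})$, and its other terms are sums of spaces $N_M(B_{\mathbf u})$ for proper subwords $\mathbf u$. So if $m_M(y)=0$ for all $y<w$, this complex is concentrated in degree $0$, with dimension $m_M(w)$. Applied to $w$ and to the elements below it, this gives the equivalence with (a).

Finally, $\mathcal R_w$ has no cohomology in negative degrees. Hence $N_M(B_{\underline w})=\operatorname{Hom}(M,H^0(\mathcal R_w))$, and the Hochschild–Serre spectral sequence gives $H^0(\mathcal R_w)^{\mathbf T^{wF}}=H_c^{l(w)}(\mathbf X(w),k)$. We conclude by Theorem 3.1(1). ∎

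## 4. Gradings

*In §§4 and 5 we assume that $\ell>h$.*

Then $\ell$ does not divide $|W|$. The representation $V=Y\otimes k$ is therefore reflection faithful, and multiplicities in its symmetric powers are the same as in characteristic zero.

### 4.1. Linearisation of the Frobenius endomorphism

**Lemma 4.1.** *There is a $W$-equivariant identification of $R$ with the completed symmetric algebra of $V$ such that $\varphi\equiv\varphi_0\pmod{JR}$, where $\varphi_0$ is the graded automorphism induced by the action of $F$ on $V$.*

*Proof.* The truncated logarithm
$$\lambda\longmapsto\sum_{i=1}^{\ell-1}(-1)^{i-1}\frac{(e^\lambda-1)^i}{i}$$
is additive modulo $\mathfrak m^\ell$. It defines a section $V\to\mathfrak m/\mathfrak m^\ell$ of the projection onto $\mathfrak m/\mathfrak m^2=V$, and this section commutes with $W$ and $F$. Lift it to a $W$-equivariant map $\iota:V\to\mathfrak m$, and use $\iota$ for the identification.

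The map $v\mapsto\varphi\iota(F^{-1}v)-\iota(v)$ is $W$-equivariant and takes values in $\mathfrak m^\ell$. In the coinvariant algebra $R/JR$, the constituents of $V$ occur only in degree $0$ and in the degrees given by the exponents. These are smaller than $h$, so the map takes values in $JR$. Both $\varphi$ and $\varphi_0$ preserve $JR$, and the lemma follows. ∎

We fix this identification. From now until the end of §5, $V$ has degree $2$ and $1\otimes1\in B_s$ has degree $-1$. Bott–Samelson bimodules and their morphism spaces are the completions of the usual graded ones. Thus
$$\overline{\operatorname{Hom}}(B,B')=\operatorname{Hom}(B,B')/J\operatorname{Hom}(B,B')$$
is a finite-dimensional graded space. The grading is compatible with composition and tensor product.

**Lemma 4.2.** *The functor $F$ preserves degrees on the spaces $\overline{\operatorname{Hom}}(B,B')$.*

*Proof.* We have $F(f)=\varphi f\varphi^{-1}$, where $\varphi$ acts on each tensor factor of a Bott–Samelson bimodule. The operation $f\mapsto\varphi_0f\varphi_0^{-1}$ preserves degrees. By Lemma 4.1, the difference of these two morphisms has image in $J\,F(B')$.

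It is therefore enough to show that a morphism $g:B\to B'$ with image in $JB'$ belongs to $J\operatorname{Hom}(B,B')$. The space of right $R$-linear maps $B\to B'$ is the Bott–Samelson bimodule $B'B^\vee$. Since $B$ is free as a right module, we have $g\in JB'B^\vee$.

Now $\operatorname{Hom}(B,B')$ is the part of $B'B^\vee$ supported on the graph of $1\in W$. This is the first step of a filtration whose subquotients are free over $R$ [So, §5]. It is therefore a direct summand as an $R^W$-module, which proves the claim. ∎

Put $\mathcal A(B,B')=\operatorname{Hom}(\operatorname{tr}B,\operatorname{tr}B')/\operatorname{Hom}(\operatorname{tr}B,\operatorname{tr}B')J$.

**Corollary 4.3.** *The spaces $\mathcal A(B,B')$, for $B$ and $B'$ Bott–Samelson bimodules, form a $\mathbf Z$-graded category in which $\deg[f]=\deg f$. This category acts on the spaces $N_M(B)$.*

*Proof.* The space $\mathcal A(B,B')$ has the presentation of Theorem 3.1(2), with $\overline{\operatorname{Hom}}$ in place of $\operatorname{Hom}$. The relations (1) are homogeneous by Lemma 4.2. The last assertion follows from Lemma 3.2. ∎

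### 4.2. Generators

**Lemma 4.4.** *Let $\mathbf u$ and $\mathbf u'$ be words. Modulo morphisms that factor through a dot applied to a letter of $\mathbf u$ or $\mathbf u'$, the left $R$-module $\operatorname{Hom}(B_{\mathbf u},B_{\mathbf u'})$ is generated by:*

- *homogeneous morphisms of negative degree;*
- *one morphism of degree $0$, if $\mathbf u$ and $\mathbf u'$ have the same product in $W$.*

*Proof.* By adjunction, we may move the letters of $\mathbf u'$ to the right of $\mathbf u$, in reverse order. This preserves degrees, dots and the left action. So we may assume that $\mathbf u'$ is empty.

Write $\mathbf u=(s_1,\dots,s_n)$. The module $\operatorname{Hom}(B_{\mathbf u},R)$ has a basis of light leaves, indexed by the $\varepsilon\in\{0,1\}^n$ with $s_1^{\varepsilon_1}\cdots s_n^{\varepsilon_n}=1$ ([Li], see also [EW, §6]). Call $i$ *ascending* if right multiplication by $s_i$ increases the length of $s_1^{\varepsilon_1}\cdots s_{i-1}^{\varepsilon_{i-1}}$, and *descending* otherwise.

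The degree of a light leaf is the number of ascending zeros of $\varepsilon$ minus the number of descending zeros. At an ascending zero, the light leaf applies a dot to the corresponding letter. The light leaves with no ascending zero thus have degree $\le0$, with equality only for $\varepsilon=(1,\dots,1)$. ∎

Let $w,w'\in W$. Let $\mathcal I(w,w')\subset\mathcal A(B_{\underline w},B_{\underline w'})$ be the span of the morphisms that factor through $\operatorname{tr}B_{\mathbf u}$, for some proper subword $\mathbf u$ of $\underline w$ or $\underline w'$. It is a graded subspace. We let $R$ act on the right of $\mathcal A(B_{\underline w},B_{\underline w'})$ through its left action on $B_{\underline w}$.

**Proposition 4.5.** *The right $R$-module $\mathcal A(B_{\underline w},B_{\underline w'})/\mathcal I(w,w')$ is generated by elements of negative degree, together with elements $\tau_x$ of degree $0$ indexed by the $x\in W$ such that $x^{-1}wF(x)=w'$.*

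*Proof.* For each $x\in W$, apply Lemma 4.4 to $\operatorname{Hom}(B_{\underline w}F(B_{\underline x}),B_{\underline x}B_{\underline w'})$. There is a generator of degree $0$ only if $wF(x)=xw'$, and we call its class $\tau_x$. Let $\mathcal N$ be the submodule generated by $\mathcal I(w,w')$ and the classes of all these generators.

We show that $[f]\in\mathcal N$ for every $f:B_{\underline w}F(X)\to XB_{\underline w'}$, by induction on the number $n$ of letters of $X$.

The indecomposable summands of $X$ are summands of bimodules $B_{\underline x}$ with $l(x)\le n$ [So]. By (1), we may assume that $X=B_{\underline x}$. Since $[rf]=[f]\,r$ for $r\in R$, Lemma 4.4 reduces us to the case where $f$ factors through a dot.

If the dot is on a letter of $\underline w$ or $\underline w'$, then $[f]\in\mathcal I(w,w')$. Suppose that it is on a letter of $X$ or $F(X)$. Then relation (1) moves it to the other side of $f$. This writes $[f]$ as the class of a morphism for which $X$ has one letter fewer, and we conclude by induction. ∎

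## 5. Highest weights

Recall that every simple module over a finite-dimensional $\mathbf Z$-graded algebra admits a grading, unique up to shift, and that graded-simple modules are simple [GG].

### 5.1. The class of a simple module

**Theorem A.** *Assume that $\ell>h$, and let $M$ be a simple unipotent $k\mathbf G^F$-module. The elements of $W$ that are minimal for $M$ lie in a single $F$-class $C_M$. Every element of minimal length in $C_M$ is minimal for $M$.*

*Proof.* Let $w$ and $w'$ be minimal for $M$. Put $N=N_M(B_{\underline w})$ and $N'=N_M(B_{\underline w'})$. By Lemma 3.2, $N\oplus N'$ is a simple module over the finite-dimensional graded algebra $\mathcal A(B_{\underline w}\oplus B_{\underline w'},B_{\underline w}\oplus B_{\underline w'})$. Choose a grading on it. Then $N$ and $N'$ are non-zero graded subspaces. Let $t$ and $t'$ be their highest degrees.

Suppose that $w$ and $w'$ are not $F$-conjugate. By Lemma 3.3, $\mathcal I(w,w')$ acts by zero. Lemma 3.2 and Proposition 4.5 show that $N'$ is a sum of images of $N$ under morphisms of negative degree. Hence $t'<t$. Exchanging $w$ and $w'$ gives $t<t'$, a contradiction.

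Now let $w$ have minimal length in $C_M$. Then $m_M(w)\ne0$, so some $y\le w$ is minimal for $M$. Since $y\in C_M$, we have $y=w$. ∎

*Remark 5.1.* Taking $\ell$ prime to $|\mathbf G^F|$, we recover the theorem for unipotent characters, without using their classification.

### 5.2. Parametrisation

Consider the graded algebra $A=\mathcal A(B_{\underline w},B_{\underline w})/\mathcal I(w,w)$, and put
$$\mathcal H_w=A_0\Big/\sum_{j>0}A_{-j}A_j.$$
This algebra may be zero.

**Theorem B.** *Assume that $\ell>h$.*

1. *The algebra $\mathcal H_w$ is spanned by the $\tau_x$, $x\in C_W(wF)$.*
2. *The assignment*
$$M\longmapsto E_M=\operatorname{Hom}_{k\mathbf G^F}\big(M,H_c^{l(w)}(\mathbf X(w),k)\big)$$
*is a bijection from the simple unipotent modules for which $w$ is minimal to the simple $\mathcal H_w$-modules.*

*Consequently, if $w_C$ has minimal length in the $F$-class $C$, we have a bijection*
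$$\operatorname{Irr}(k\mathbf G^Fe_1)\xrightarrow{\ \sim\ }\coprod_C\operatorname{Irr}(\mathcal H_{w_C}),\qquad M\longmapsto(C_M,E_M),$$
*and, for every $C$,*
$$\sum_{M:\,C_M=C}(\dim E_M)^2\le|C_W(w_CF)|.$$

*Proof.* By Proposition 4.5, the degree zero part of $A/A\mathfrak m$ is spanned by the $\tau_x$. The degree zero part of $A\mathfrak m$ is contained in $\sum_{j>0}A_{-j}A_j$. This proves the first assertion.

The simple modules of $\operatorname{End}(\operatorname{tr}B_{\underline w})$ are the non-zero spaces $N_M(B_{\underline w})$, and they are pairwise non-isomorphic. By Lemmas 3.2 and 3.3, those that factor through $A$ are exactly those for which $w$ is minimal for $M$.

Let $N$ be a graded simple $A$-module, and $N^{\rm top}$ its component of highest degree. This component is killed by $A_{>0}$, so it is an $\mathcal H_w$-module. It is simple, because each of its non-zero vectors generates $N$.

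Conversely, let $E$ be a simple $\mathcal H_w$-module, on which we let $A_{>0}$ act by zero. The module $A\otimes_{A_{\ge0}}E$ lives in degrees $\le0$, and is generated by its degree zero part, which is $E$. It therefore has a unique graded simple quotient, whose top component is $E$. So $N\mapsto N^{\rm top}$ is a bijection $\operatorname{Irr}A\to\operatorname{Irr}\mathcal H_w$.

It remains to identify $N^{\rm top}$ for $N=N_M(B_{\underline w})$. The subspace killed by $\mathfrak m$ is graded and contains $N^{\rm top}$. Let $v$ be a non-zero homogeneous vector in it. Proposition 4.5 shows that $N=Av$ has no component of degree greater than $\deg v$. Thus this subspace equals $N^{\rm top}$, and it is $E_M$ by Lemma 3.3.

The last assertions follow from Theorem A and from the bound $\dim\mathcal H_w\le|C_W(wF)|$. ∎

### 5.3. Other series

We use the notation of [BR, §11].

**Corollary 5.2.** *Assume that $\ell>h$. Let $s\in\mathbf G^{*F^*}$ be a semisimple $\ell'$-element whose centraliser is a Levi subgroup, and let $M$ be a simple $k\mathbf G^Fe_s$-module. The elements $w$ of minimal length such that $\mathrm{RHom}(M,\mathrm R\Gamma_c(\mathbf Y(w),k))\ne0$ are $F$-conjugate.*

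*Proof.* For $\theta:\mathbf T^{wF}\to k^\times$, define $m_M(w,\theta)$ using the block of $\theta$ in place of $e$. By [BR, Proposition 8.12], we must consider the pairs $(w,\theta)$ of minimal length with $m_M(w,\theta)\ne0$.

View $\theta$ as a $wF$-invariant character of $Y$. Let $\Phi_\theta$ be the set of roots whose coroots it kills. Since the centre of $\mathbf G$ is connected, the Weyl group $W_\theta$ of $\Phi_\theta$ is the stabiliser of $\theta$. Write $w=yz$, where $y\in W_\theta$ and $zF$ preserves $\Phi_\theta^+$.

Any two such pairs $(z,\theta)$ in the series of $s$ are conjugate by a unique element of $W$ matching the systems $\Phi^+_\theta$. This identifies all the pairs $(W_\theta,zF)$ with the Weyl group of the Levi subgroup $\mathbf L$ dual to $C_{\mathbf G^*}(s)$, together with its Frobenius action. By [BR, Theorem 11.8] and transitivity of Lusztig induction, there is a simple unipotent $k\mathbf L^F$-module $M'$ such that $m_M(yz,\theta)=\pm m_{M'}(y)$ for all $y$.

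Let $r\in W_\theta$ be a reflection with $ry<y$ in $W_\theta$. Then $l(ryz)<l(yz)$, because $z^{-1}(\Phi_\theta^+)$ consists of positive roots. So a pair of minimal length gives an element $y$ that is minimal for $M'$. Theorem A for $\mathbf L$ concludes the proof. ∎

## 6. The modular Steinberg module of unitary groups

*In this section $\ell$ is any prime different from $p$, and $\mathbf G^F=\mathrm{GU}_n(q)$.*

We have $W=\mathfrak S_n$ and $R=k[[x_1,\dots,x_n]]$. Putting $X_i=1+x_i$, we have $\varphi(X_i)=X_{n+1-i}^{-q}$. Degrees now mean ordinary degrees in the $x_i$. The $F$-class of $w$ is determined by the cycle type of $\pi=w_0w$, which we call the *type* of $w$.

Let $\mathsf S$ be the modular Steinberg module, that is, the simple quotient of the unipotent part $\Gamma_1$ of the Gelfand–Graev module (see [Ge]).

Put $D=R\otimes_{R^W}R$. We have $[D]=\sum_w[\Delta_w]$, so $[\operatorname{tr}D]=|W|\,[\Gamma_1]$ by [DL, Theorem 10.7]. In particular $N_{\mathsf S}(D)\ne0$, and this is the only property of $\mathsf S$ that we use.

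### 6.1. A criterion

Identify $\operatorname{End}(D)$ with the ring $D$, and define
$$\mu:D\to R/JR,\qquad r\otimes r'\mapsto\varphi(r)r'.$$
Note that $B_sD\simeq DB_s\simeq D^{\oplus2}$ and $F(D)\simeq D$.

**Lemma 6.1.** *The annihilator of $N_{\mathsf S}(D)$ in $D$ is $\ker\mu$.*

*Proof.* Relation (1) with $X=X'=R$ shows that $r\otimes1$ and $1\otimes\varphi(r)$ have the same action. The ideal $J$ acts by zero. So it suffices to show that $R/JR$ acts faithfully through the left factor.

Consider the action of the middle factor of $DD=R\otimes_{R^W}R\otimes_{R^W}R$. Since $R$ is free over $R^W$, we have $N_{\mathsf S}(DD)\simeq N_{\mathsf S}(D)\otimes_kR/JR$, and $R/JR$ acts faithfully on this space.

By naturality, $\rho_{D,D}$ carries this action to the left action on $N_{\mathsf S}(D\,F(D))\simeq N_{\mathsf S}(D)^{\oplus n!}$. ∎

For $B\in\mathcal S$, let $\mathfrak a(B)$ be the ideal of $D$ spanned by the endomorphisms of $D$ that factor through $B$.

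**Lemma 6.2.** *We have $N_{\mathsf S}(B)\ne0$ if and only if $\mu(\mathfrak a(B))\ne0$.*

*Proof.* If $N_{\mathsf S}(B)=0$, then $\mathfrak a(B)$ kills $N_{\mathsf S}(D)$, and Lemma 6.1 applies.

Conversely, suppose that $\mathfrak a(B)$ kills $N_{\mathsf S}(D)$. A morphism $[f]:\operatorname{tr}B\to\operatorname{tr}D$ begins with the trace of a bimodule map $B\to XD\,F(X^\vee)$. By naturality of $\rho$, a morphism $[g]:\operatorname{tr}D\to\operatorname{tr}B$ ends with the trace of a bimodule map $X'^\vee D\,F(X')\to B$.

The bimodules $XD\,F(X^\vee)$ and $X'^\vee D\,F(X')$ are sums of copies of $D$. So $[f]\circ[g]$ factors through a matrix with entries in $\mathfrak a(B)$, and kills $N_{\mathsf S}(D)$. By Lemma 3.2, this forces $N_{\mathsf S}(B)=0$. ∎

Let $\lambda$ be a partition whose diagram fits in an $n\times n$ square. Put
$$\Omega_\lambda=\{w\in W:\ \pi(j)>\lambda_j\text{ for all }j\},\qquad c_\lambda=\prod_j\prod_{i\le\lambda_j}(X_i^qX_j-1).$$
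The set $\Omega_\lambda$ is a lower ideal for the Bruhat order.

**Proposition 6.3.** *The function $m_{\mathsf S}$ vanishes on $\Omega_\lambda$ if and only if $c_\lambda\in JR$.*

*Proof.* By (2), it vanishes there if and only if $N_{\mathsf S}(B_{\underline w})=0$ for all $w\in\Omega_\lambda$. By Lemmas 7.1 and 7.2 of the appendix, the ideal $\sum_{w\in\Omega_\lambda}\mathfrak a(B_{\underline w})$ is generated by
$$b_\lambda=\prod_j\prod_{i\le\lambda_j}(1\otimes x_j-x_{n+1-i}\otimes1).$$
Its image $\mu(b_\lambda)=\prod(X_j-X_i^{-q})$ is a unit multiple of $c_\lambda$. We conclude by Lemma 6.2. ∎

*Remark 6.4.* Take $n=3$, $\ell=2$ and $\lambda=(1)$. The proposition says that $m_{\mathsf S}$ vanishes outside $w_0$ exactly when $4\mid q+1$. This agrees with the known 2-modular decompositions of the Steinberg character: $27=1+2\cdot6+14$ for $q=3$, and $125=1+20+104$ for $q=5$.

### 6.2. The group $\mathrm{GU}_9(q)$

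*Assume now that $n=9$, $\ell=2$ and $q\equiv3\pmod8$.*

The lowest term of $X_i^qX_j-1$ is $x_i+x_j$ if $i\ne j$, and $x_i^4$ if $i=j$. Let $\lambda$ be self-conjugate, with $d$ boxes on the diagonal. Then $c_\lambda$ begins in degree $|\lambda|+3d$. It is invariant under the Young subgroup $W_\lambda$ permuting the rows of equal length, empty rows included.

The ring $R^{W_\lambda}$ has a homogeneous basis over $R^W$ in degrees at most $36-l(w_{0,\lambda})$, where $w_{0,\lambda}$ is the longest element of $W_\lambda$. Hence
$$|\lambda|+3d>36-l(w_{0,\lambda})\quad\Longrightarrow\quad c_\lambda\in JR.\tag{3}$$

**Lemma 6.5.** *The function $m_{\mathsf S}$ vanishes on the types having an even part, and on the types $(9)$, $(7,1,1)$ and $(5,3,1)$.*

*Proof.* For $1\le a\le4$, take for $\lambda$ the union of an $a\times(9-a)$ rectangle and its transpose. Then $W_\lambda=\mathfrak S_a\times\mathfrak S_{9-2a}\times\mathfrak S_a$ and $|\lambda|=36-l(w_{0,\lambda})$, so (3) applies. The set $\Omega_\lambda$ consists of the $w$ for which $\pi$ exchanges the set of the first $a$ indices with that of the last $a$. It meets every type having a part equal to $2a$.

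Now take $\lambda=(6,6,3,2,2,2)$. Then $|\lambda|+3d=30$ and $36-l(w_{0,\lambda})=29$, so (3) applies again. The permutations
$$(7\,1\,8\,2\,9\,3\,4\,5\,6),\qquad(7\,1\,8\,2\,9\,3\,4),\qquad(7\,1\,8\,2\,9)(3\,4\,5)$$
satisfy $\pi(j)>\lambda_j$ for all $j$, and have the three remaining types. ∎

**Lemma 6.6.** *We have $c_\lambda\notin JR$ for $\lambda=(3,3,3)$ and for $\lambda=(6,6,2,2,2,2)$.*

*Proof.* Let $\int$ be the continuous linear form on $R$ that takes the value $1$ on the monomials whose exponents are a permutation of $0,\dots,8$, and $0$ on the other monomials. In characteristic $2$, it is the constant term of the Demazure operator $\partial_{w_0}$. It therefore vanishes on $JR$.

For $\lambda=(3,3,3)$, the lowest term of $c_\lambda$ has degree $18$. It is
$$(x_1x_2x_3)^4\prod_{i<j\le3}(x_i+x_j)^2=\sum_{\sigma\in\mathfrak S_3}x_{\sigma(1)}^4x_{\sigma(2)}^6x_{\sigma(3)}^8.$$
Multiply it by $x_1^2x_2\cdot x_4^5x_5^4x_6^3x_7^2x_8$. Only $\sigma=1$ contributes to $\int$, and the value is $1$.

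For $\lambda=(6,6,2,2,2,2)$, the lowest term has degree $26$. It is $Q^2$, where
$$Q=x_1^2x_2^2(x_1+x_2)\prod_{j=3}^6\big(x_j^2+(x_1+x_2)x_j+x_1x_2\big).$$
Multiply it by $x_1\cdot x_3^3x_4^2x_5\cdot x_7^2x_8$. A monomial $x_1^{a_1}\cdots x_6^{a_6}$ of $Q$ contributes to $\int$ exactly when
$$(2a_1+1,\ 2a_2,\ 2a_3+3,\ 2a_4+2,\ 2a_5+1,\ 2a_6)$$
is a permutation of $3,\dots,8$.

We have $a_1\ge2$, and $a_j\le2$ for $j\ge3$. The even entries force $(a_2,a_4,a_6)=(4,2,2)$. The odd entries give
$$(a_1,a_3,a_5)=(2,2,1),\quad(3,0,2)\quad\text{or}\quad(3,1,1).$$
The corresponding coefficients of $Q$ are $1$, $1$ and $3$. Their sum is odd. ∎

**Theorem C.** *Let $q\equiv3\pmod8$, and let $\mathsf S$ be the 2-modular Steinberg module of $\mathrm{GU}_9(q)$. The minimal length of an element $w$ with $\mathrm{RHom}(\mathsf S,\mathcal R_w)\ne0$ is $12$. It is attained in two distinct $F$-classes, those of types $(3,3,3)$ and $(5,1^4)$.*

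*Proof.* By Proposition 6.3 and Lemma 6.6, there is $w\in\Omega_{(3,3,3)}$ with $m_{\mathsf S}(w)\ne0$. By Lemma 6.5, all the cycles of $\pi$ have odd length. The set $\{1,2,3\}$ is disjoint from its image under $\pi$, so a cycle of length $c$ contains at most $(c-1)/2$ of its elements. Hence $\pi$ has at most three cycles. Lemma 6.5 leaves only the type $(3,3,3)$.

Likewise, there is $w\in\Omega_{(6,6,2,2,2,2)}$ with $m_{\mathsf S}(w)\ne0$, and again all the cycles of $\pi$ have odd length. The sets $\pi(\{1,2\})$ and $\pi^{-1}(\{1,2\})$ are contained in $\{7,8,9\}$, so they meet. Thus $\pi^2(i)=j$ for some $i,j\in\{1,2\}$. Since $\pi(i)\ne i$ and $\pi(j)\ne i$, the cycle through $i$ does not have length $1$ or $3$. Lemma 6.5 leaves only the type $(5,1^4)$.

The minimal length in the $F$-class of type $\nu_1\ge\dots\ge\nu_r$, with all parts odd, is $(n-r)/2+\sum_i(i-1)\nu_i$ (see [GKP]). For the types not excluded by Lemma 6.5, this gives:

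| type | $(3,3,3)$ | $(5,1^4)$ | $(3,3,1^3)$ | $(3,1^6)$ | $(1^9)$ |
|---|---|---|---|---|---|
| minimal length | 12 | 12 | 14 | 22 | 36 |

The theorem now follows from Lemma 3.3. ∎

## 7. Appendix: two lemmas of Schubert calculus

We keep the notation of §6.1. For $u\in W$, define $\operatorname{ev}_u:D\to R$ by $r\otimes r'\mapsto r\,u(r')$. For a lower Bruhat ideal $\Omega$, put $I_\Omega=\bigcap_{u\notin\Omega}\ker\operatorname{ev}_u$. The facts that we use on Demazure operators and Schubert polynomials can be found in [Ma].

**Lemma 7.1.** *We have $\sum_{w\in\Omega}\mathfrak a(B_{\underline w})=I_\Omega$.*

*Proof.* Every $B\in\mathcal S$ is a $D$-module, so $\mathfrak a(B)$ is the sum of the images of the morphisms $B\to D$. The bimodule $B_{\underline w}$ is supported on the graphs of the elements $u\le w$. This gives the inclusion of the sum in $I_\Omega$.

The map $r\otimes r'\mapsto r\,\partial_{w_0}\,r'$ is a bimodule isomorphism $D\to\operatorname{End}_{R^W}(R)=\bigoplus_wR\,\partial_w$. Over the fraction field of $R$, the operator $\partial_w$ is a combination of the $u\le w$, with non-zero coefficient at $w$. So $I_\Omega$ corresponds to $\bigoplus_{w\in\Omega}R\,\partial_w$.

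Finally, for $\underline w=(s_1,\dots,s_m)$, the operator $\partial_w$ lies in the image of the morphism
$$B_{\underline w}\to\operatorname{End}_{R^W}(R),\qquad r_0\otimes\dots\otimes r_m\mapsto r_0\partial_{s_1}r_1\cdots\partial_{s_m}r_m.\qquad∎$$

**Lemma 7.2.** *We have $I_{\Omega_\lambda}=b_\lambda D$.*

*Proof.* Put $y_j=1\otimes x_j$ and $z_i=x_{n+1-i}\otimes1$. Then $\operatorname{ev}_w$ is the substitution $y_j=z_{\pi(j)}$, so $b_\lambda\in I_{\Omega_\lambda}$.

The double Schubert polynomials $\mathfrak S_v(y;z)$ form a basis of $D$ over $R$. The substitution $y_j=z_{\pi(j)}$ kills $\mathfrak S_v$ unless $v\le\pi$, and does not kill $\mathfrak S_\pi$. So $I_{\Omega_\lambda}$ is spanned by the $\mathfrak S_v$ such that $v(j)>\lambda_j$ for all $j$.

Fix such a $v$, and let $i\le\lambda_j$. Choose a permutation $\pi$ of $\{1,\dots,2n\}$ with $\pi(j)=i$ and $\pi(j')=n+j'$ for the other $j'\le n$. The conditions on $v$ define an upper Bruhat ideal, so $v\not\le\pi$. By stability of Schubert polynomials, $\mathfrak S_v$ vanishes under the corresponding substitution. This means that the polynomial $\mathfrak S_v$ is divisible by $y_j-z_i$.

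These linear factors are pairwise coprime, so $b_\lambda$ divides $\mathfrak S_v$. ∎
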